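\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}

\title{An elementary proof of local resilience for squares of almost spanning cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noever and Steger proved that for $p=n^{-1/2+\gamma/2}$ a.a.s.\ every spanning subgraph of $G_{n,p}$ with minimum degree at least $(2/3+\nu)np$ contains the square of a cycle on at least $(1-\nu)n$ vertices. Their proof, like the later one of \v{S}kori\'c, Steger and Truji\'c, rests on the sparse regularity method and on the solution of P\'osa's conjecture. We give a short proof that needs neither. It works for all $p\ge n^{-1/2}\log^4 n$, and the only result it quotes is Chernoff's inequality.
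\end{abstract}

\section{Introduction}

By Dirac's theorem~\cite{Dirac}, minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\ge3$ vertices. P\'osa conjectured that minimum degree $2n/3$ forces the \emph{square} of a Hamilton cycle, in which vertices at distance two along the cycle are adjacent as well. For large $n$ this is a theorem of Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}. Levitt, S\'ark\"ozy and Szemer\'edi~\cite{LSS} later proved it without the regularity lemma.

The study of local resilience~\cite{SV} asks which statements of this kind survive when the complete host graph is replaced by the random graph $G_{n,p}$. Dirac's theorem survives asymptotically for $p\gg\log n/n$, as Lee and Sudakov~\cite{LS} showed. For the square of a cycle one has to leave some vertices out, since in a sparse random graph few deletions suffice to destroy all triangles at a given vertex. Noever and Steger~\cite{NS} showed that the almost spanning version holds, with the best possible constant $2/3$, for $p=n^{-1/2+\gamma/2}$ and every fixed $0<\gamma\le1$. The exponent $-1/2$ cannot be lowered. We prove their theorem in the following slightly stronger form.

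\begin{restatable}{theorem}{mainTheorem}\label{thm:main}
Let $\nu>0$ and $n^{-1/2}\log^4n\le p\le1$. Then a.a.s.\ every spanning subgraph of $G_{n,p}$ with minimum degree at least $(2/3+\nu)np$ contains the square of a cycle on at least $(1-\nu)n$ vertices.
\end{restatable}

The closest earlier work besides~\cite{NS} is that of \v{S}kori\'c, Steger and Truji\'c~\cite{SST}. They treat the $d$-th power of a cycle for every $d\ge2$ and $p\ge C(\log n/n)^{1/d}$. Their result is stronger than Theorem~\ref{thm:main}, and what is new here is the proof. Both \cite{NS} and~\cite{SST} take a sparse regular partition, apply the Koml\'os--S\'ark\"ozy--Szemer\'edi theorem to the reduced graph, and then rely on the inheritance of regularity by small sets and on concentration results for subgraph counts. We replace all of this by two observations about a \emph{random} partition into blocks. First, an $\eps$-fraction of one block, a third of a second and two thirds of a third always span many triangles. So a window of three blocks can slide along the partition and use up almost all vertices greedily. Second, the edges that can be reached by squares of paths spread through the blocks much as in a breadth-first search. Both facts come from one short count, Lemma~\ref{lem:triangle}.

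Several ingredients are borrowed. Joining two edges by showing that each reaches more than half of a common set of edges, and always continuing from such an edge, is the strategy of~\cite{NS}. The repeated halving in Lemma~\ref{lem:single} is from~\cite{SST}. Fischer, \v{S}kori\'c, Steger and Truji\'c~\cite{FSST} study the expansion of edges through random sets by direct counting, under the additional hypothesis that every edge lies in many triangles, and obtain a spanning result under that hypothesis. Nenadov and \v{S}kori\'c~\cite{NeS} pass uncovered vertices along a random partition in a tiling problem. Reservoirs, and the pruning step in Section~\ref{sec:piece}, are familiar from the work of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}.

\section{Proof}

A \emph{square path} is a sequence of distinct vertices in which any two at distance at most two are adjacent. We write $\deg_G(v,U)$ for the number of neighbours of $v$ in $U$, and $e_G(U,U')$ for the number of edges between disjoint sets $U$ and $U'$. We use Chernoff's inequality in the following form \cite[Theorems 2.1 and 2.10]{JLR}: if $\xi$ is binomial or hypergeometric, $\mu\ge\mathbb E\xi$ and $0<a\le1$, then
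\[
\Pr\bigl[\,|\xi-\mathbb E\xi|\ge a\mu\,\bigr]\le 2e^{-a^2\mu/3}.
\]

We may assume that $\nu\le1/3$. Throughout, $n$ is large and all asymptotic estimates depend only on $\nu$. Put
\[
\eps=\nu/10,\qquad k=\lceil\log^2n\rceil,\qquad m=\lfloor n/k\rfloor,\qquad s=\lceil k/p\rceil,\qquad \ell=k^2 .
\]
Since $mp^2\ge(1-o(1))k^3$, we have
\begin{equation}\label{eq:scales}
s=o(mp/k),\qquad \ell=o(mp^2),\qquad n/\ell=o(m).
\end{equation}

We need only the following standard properties of the random graph.

\begin{lemma}\label{lem:random}
A.a.s.\ $\Gamma=G_{n,p}$ satisfies the following.
\begin{enumerate}
\item[(a)] All degrees are at most $(1+\eps)np$, and any two vertices have at most $\frac32np^2$ common neighbours.
\item[(b)] For every set $X$ of at least $s$ vertices, all but at most $2s$ vertices outside $X$ have $(1\pm\eps)p|X|$ neighbours in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
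Part (a) is Chernoff's inequality with a union bound. If (b) fails for $X$, then some set $Y$ of $s$ vertices outside $X$ errs in the same direction, so $e_\Gamma(X,Y)$ differs from its mean $ps|X|\ge k|X|$ by more than an $\eps$-fraction. There are at most $n^{2x}$ pairs $(X,Y)$ with $|X|=x\ge s$. Hence (b) fails with probability at most $\sum_{x\ge s}2n^{2x}e^{-\eps^2kx/3}=o(1)$.
\end{proof}

For the rest of the paper fix a graph $\Gamma$ with these properties and a spanning subgraph $G\subseteq\Gamma$ with minimum degree at least $(2/3+\nu)np$. The graph $H=\Gamma\setminus G$ of deleted edges has maximum degree at most $(1/3-9\eps)np$.

Choose $k$ disjoint sets of $m$ vertices uniformly at random and call them \emph{blocks}. For a block $Z$ and distinct vertices $u,v$, each of the inequalities
\begin{equation}\label{eq:blocks}
\begin{gathered}
\deg_H(v,Z)\le(1/3-8\eps)mp,\\
\deg_\Gamma(v,Z)\le2mp,\qquad |N_\Gamma(u)\cap N_\Gamma(v)\cap Z|\le2mp^2
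\end{gathered}
\end{equation}
fails with probability $e^{-\Omega(mp^2)}=o(n^{-3})$, by Lemma~\ref{lem:random}(a) and Chernoff's inequality. We can therefore fix blocks for which \eqref{eq:blocks} holds for all $Z$, $u$ and $v$. From here on the argument is deterministic.

The next two lemmas count edges and triangles of $G$ by counting in $\Gamma$ and subtracting the contribution of $H$.

\begin{lemma}\label{lem:degree}
Let $U$ be a subset of a block with $|U|\ge m/3$. Then all but at most $2s$ vertices $v\notin U$ satisfy $\deg_G(v,U)\ge(|U|-m/3+7\eps m)p$. In particular, $e_G(U',U)\ge7\eps mp\,(|U'|-2s)$ for every set $U'$ disjoint from $U$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:random}(b), all but at most $2s$ vertices $v\notin U$ have $\deg_\Gamma(v,U)\ge(|U|-\eps m)p$. Now subtract the bound on $\deg_H$ from~\eqref{eq:blocks}.
\end{proof}

\begin{lemma}\label{lem:triangle}
Let $X,Y,Z$ be subsets of three distinct blocks. For each $y\in Y$ let $N_y\subseteq N_G(y)\cap Z$ be any set of at least $mp/3$ vertices. Then $\deg_G(x,N_y)\ge\eps mp^2$ for all but at most $4sm$ pairs $(x,y)\in X\times Y$.
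\end{lemma}

\begin{proof}
For each $x\in X$ extend $N_H(x)\cap Z$, inside the block of $Z$, to a set $M_x$ of size $\lfloor(1/3-8\eps)mp\rfloor$. All sets $N_y$ and $M_x$ have at least $s$ vertices. Applying Lemma~\ref{lem:random}(b) to each of them, we see that all but at most $2sm+2sm$ pairs $(x,y)$ satisfy both
\[
\deg_\Gamma(x,N_y)\ge(1-\eps)mp^2/3\qquad\text{and}\qquad\deg_\Gamma(y,M_x)\le(1+\eps)(1/3-8\eps)mp^2 .
\]
Every $H$-neighbour of $x$ in $N_y$ is a $\Gamma$-neighbour of $y$ in $M_x$. So for these pairs $\deg_G(x,N_y)$ is at least the difference of the two bounds, which exceeds $\eps mp^2$.
\end{proof}

The cycle will be assembled from pieces with $3\ell$ vertices and much shorter connections between them. These are supplied by two lemmas, which we prove in Sections~\ref{sec:piece} and~\ref{sec:connect}.

\begin{lemma}\label{lem:piece}
Let $X,Y,Z$ be subsets of three distinct blocks with $|X|\ge\eps m$, $|Y|\ge m/3$ and $|Z|\ge2m/3$. Let $B$ be a set of edges with at most $12m^2p/k$ edges between any two blocks. Then $G-B$ contains a square path $x_1y_1z_1\dots x_\ell y_\ell z_\ell$ with $x_i\in X$, $y_i\in Y$ and $z_i\in Z$.
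\end{lemma}

For the connections put $h=\lceil2\log_2n\rceil$ and $t=10h+8$, and note that $t=o(k)$.

\begin{definition}
A \emph{layer} is a subset of a block with at least $(1-\eps)m$ vertices. A \emph{reservoir} is a sequence $R=(U_1,\dots,U_t)$ of layers in distinct blocks. An edge of $G$ is \emph{external} to $R$ if it joins two distinct blocks that contain no layer of $R$.
\end{definition}

\begin{lemma}\label{lem:connect}
To every reservoir $R=(U_1,\dots,U_t)$ one can assign a set $B(R)$ of edges, at most $4m^2p/k$ of them between any two blocks, such that the following holds. If $ab,cd\notin B(R)$ are disjoint edges external to $R$, then $G$ contains a square path $a\,b\,u_1\dots u_t\,c\,d$ with $u_i\in U_i$.
\end{lemma}

We can now deduce the theorem.

\mainTheorem*

\begin{proof}
Use $3t$ of the blocks to form three reservoirs $R_0$, $R_1$ and $R^*$. Call the other blocks $V_1,\dots,V_r$, where $r=k-3t$. Let $q=\lfloor(1-\eps)m/(3\ell)\rfloor$ and $N=(r-2)q$. We build a square path in $N$ steps, grouped into stages $i=1,\dots,r-2$ of $q$ steps each. Step $j$, belonging to stage $i$, has two parts.
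\begin{enumerate}
\item[(1)] Apply Lemma~\ref{lem:piece} to the unused parts $X,Y,Z$ of $V_i,V_{i+1},V_{i+2}$, with $B=B(R_0)\cup B(R_1)\cup B(R^*)$ for the current reservoirs. Call the resulting square path $P_j$.
\item[(2)] If $j\ge2$, use Lemma~\ref{lem:connect} to join the last edge of $P_{j-1}$ to the first edge of $P_j$ through $R_{j\bmod2}$. Delete the $t$ vertices used from this reservoir.
\end{enumerate}

Part (1) is always possible. A stage takes $q\ell\le(1-\eps)m/3$ vertices from each of its three blocks. During stage $i$ the blocks $V_i$, $V_{i+1}$ and $V_{i+2}$ have been involved in at most three, two and one stages, respectively. Hence $|X|\ge\eps m$, $|Y|\ge m/3$ and $|Z|\ge2m/3$.

Part (2) is always possible too. Each layer loses at most $N\le n/\ell=o(m)$ vertices in total, so $R_0$ and $R_1$ remain reservoirs. Moreover, as the two reservoirs alternate, $R_{j\bmod2}$ has not changed since $P_{j-1}$ was chosen. Thus both $P_{j-1}$ and $P_j$ avoid the current set $B(R_{j\bmod2})$.

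The reservoir $R^*$ never changes, and all pieces avoid $B(R^*)$. We may therefore finish by joining the last edge of $P_N$ to the first edge of $P_1$ through $R^*$. This gives the square of a cycle on at least $3\ell N=(1-\eps-o(1))n\ge(1-\nu)n$ vertices.
\end{proof}

\section{Proof of Lemma~\ref{lem:piece}}\label{sec:piece}

We find many triangles, prune them, and walk greedily through those that remain.

\begin{proof}[Proof of Lemma~\ref{lem:piece}]
By Lemma~\ref{lem:degree} we have $e_G(X,Y)\ge(7\eps^2-o(1))m^2p$, and all but at most $2s$ vertices $y\in Y$ have at least $mp/3$ neighbours in $Z$. Apply Lemma~\ref{lem:triangle} to these vertices with $N_y=N_G(y)\cap Z$. It shows that all but at most $2sm+4sm=o(m^2p)$ edges of $G$ between $X$ and $Y$ form a triangle with at least $\eps mp^2$ vertices of $Z$. So $G$ has at least $6\eps^3m^3p^3$ triangles with one vertex in each of $X$, $Y$ and $Z$.

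From this family first discard the triangles that contain an edge of $B$. By~\eqref{eq:blocks} there are at most $(36m^2p/k)\cdot2mp^2=o(m^3p^3)$ of them. Then, as long as some edge lies in at least one but fewer than $\ell$ of the remaining triangles, discard those triangles. At most $6m^2p$ edges run between the three sets and each is treated at most once, so this costs at most $6\ell m^2p=o(m^3p^3)$ triangles. Hence some triangles survive, and every edge of a surviving triangle lies in at least $\ell$ surviving triangles.

Start with a surviving triangle $x_1y_1z_1$. Extend the path one vertex at a time so that its last three vertices always form a surviving triangle. At each step there are at least $\ell$ candidates, all in the set whose turn it is. Until the path is complete, it contains fewer than $\ell$ vertices of that set, so some candidate is unused.
\end{proof}

\section{Proof of Lemma~\ref{lem:connect}}\label{sec:connect}

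Let $L=5h+6$, and let $W_0,\dots,W_L$ be layers in distinct blocks. Write $E_i$ for the set of edges of $G$ between $W_i$ and $W_{i+1}$. By Lemma~\ref{lem:degree}, all but at most $2s$ vertices of $W_i$ have at least $(2/3+6\eps)mp$ neighbours in $W_{i+1}$. In particular,
\begin{equation}\label{eq:Ei}
|E_i|\ge(2/3+\eps)m^2p .
\end{equation}
A set $S\subseteq E_0$ \emph{reaches} an edge $w_iw_{i+1}\in E_i$ if $G$ contains a square path $w_0w_1\dots w_iw_{i+1}$ with $w_0w_1\in S$ and $w_j\in W_j$ for all $j$. We first show that a small proportion of reached edges grows to a majority within five layers.

\begin{lemma}\label{lem:grow}
Let $S\subseteq E_0$ and $0\le i\le L-6$. If $S$ reaches at least $m^2p/k$ edges of $E_i$, then it reaches more than half of the edges of $E_{i+5}$.
\end{lemma}

\begin{proof}
For $j<L$ let $D_j$ be the set of vertices of $W_j$ that lie on at least $mp/3$ unreached edges of $E_j$, and let $A_j=W_j\setminus D_j$. We make two claims.
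\begin{enumerate}
\item[(i)] For $j\le L-2$, at most $4sm$ reached edges of $E_j$ have an end in $D_{j+1}$.
\item[(ii)] For $j\le L-3$, we have $e_G(A_j,D_{j+2})=O(sm)$.
\end{enumerate}

For (i), given $y\in D_{j+1}$, let $N_y$ consist of the vertices $z\in W_{j+2}$ for which $yz$ is an unreached edge of $E_{j+1}$. If $xy\in E_j$ is reached, then $x$ has no $G$-neighbour $z\in N_y$, since otherwise $yz$ would be reached. By Lemma~\ref{lem:triangle} there are at most $4sm$ such pairs $(x,y)$.

For (ii), given $y\in A_j$, let $N_y$ consist of the vertices $z\in W_{j+1}$ for which $yz$ is reached. All but at most $2s$ vertices $y\in A_j$ have at least $2mp/3$ neighbours in $W_{j+1}$, and for these $|N_y|\ge mp/3$. We count the triangles $yzx$ of $G$ with $y\in A_j$, $z\in N_y$ and $x\in D_{j+2}$. By Lemma~\ref{lem:triangle}, all but at most $2sm+4sm$ edges $yx$ between $A_j$ and $D_{j+2}$ lie in at least $\eps mp^2$ of them. On the other hand, in each such triangle $zx$ is a reached edge of $E_{j+1}$ with an end in $D_{j+2}$. By (i) there are at most $4sm$ choices for $zx$, and by~\eqref{eq:blocks} each leaves at most $2mp^2$ choices for $y$. Therefore
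\[
\bigl(e_G(A_j,D_{j+2})-6sm\bigr)\,\eps mp^2\le4sm\cdot2mp^2,
\]
which proves (ii).

Combining (ii) with Lemma~\ref{lem:degree} and~\eqref{eq:scales}, we obtain:
\begin{enumerate}
\item[(iii)] If one of $A_j$ and $D_{j+2}$ has at least $m/3$ vertices, then the other has only $O(s/p)=o(m/k)$ vertices.
\end{enumerate}

By assumption and (i), at least $m^2p/k-4sm$ edges of $E_i$ have an end in $A_{i+1}$. The degree bound in~\eqref{eq:blocks} then gives $|A_{i+1}|\ge m/(3k)$. By (iii) we get $|D_{i+3}|<m/3$, and hence $|A_{i+3}|\ge m/3$. By (iii) again, $|D_{i+5}|=o(m)$. So the number of unreached edges of $E_{i+5}$ is at most
\[
|A_{i+5}|\cdot mp/3+|D_{i+5}|\cdot2mp\le(1/3+o(1))m^2p,
\]
and by~\eqref{eq:Ei} this is less than $|E_{i+5}|/2$.
\end{proof}

Repeated halving, as in~\cite{SST}, takes us from sets of edges to single edges. Call $e\in E_0$ \emph{bad} for $W_0,\dots,W_L$ if $\{e\}$ reaches at most half of the edges of $E_{L-1}$.

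\begin{lemma}\label{lem:single}
Fewer than $m^2p/k$ edges of $E_0$ are bad.
\end{lemma}

\begin{proof}
Suppose not, and let $S_0$ be the set of bad edges. We construct $S_0\supseteq S_1\supseteq\dots\supseteq S_h$ such that $|S_j|\le2^{h-j}$ and $S_j$ reaches at least $m^2p/k$ edges of $E_{5j}$. The set $S_0$ qualifies because $n^2\le2^h$.

Given $S_j$ with $j<h$, split it into two parts of size at most $2^{h-j-1}$. By Lemma~\ref{lem:grow} and~\eqref{eq:Ei}, the two parts together reach more than $m^2p/3$ edges of $E_{5j+5}$. One of them thus reaches at least $m^2p/6\ge m^2p/k$ of these edges, and we take it as $S_{j+1}$.

The set $S_h$ consists of a single bad edge. But by Lemma~\ref{lem:grow} it reaches more than half of $E_{5h+5}=E_{L-1}$, a contradiction.
\end{proof}

It remains to approach the middle of the reservoir from both sides.

\begin{proof}[Proof of Lemma~\ref{lem:connect}]
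Note that $t=2L-4$. For each ordered pair $(X,Y)$ of distinct blocks that contain no layer of $R$, consider the two sequences of $L+1$ layers
\[
X,Y,U_1,U_2,\dots,U_{L-2},U_{L-1}\qquad\text{and}\qquad X,Y,U_t,U_{t-1},\dots,U_{L-1},U_{L-2}.
\]
Let $B(R)$ consist of all edges that are bad for one of these sequences. Each unordered pair of blocks starts at most four sequences, so Lemma~\ref{lem:single} gives the required bound on $B(R)$.

Now let $ab$ and $cd$ be as in the statement. Use the first sequence with $a\in X$ and $b\in Y$, and the second with $d\in X$ and $c\in Y$. Each of $ab$ and $dc$ reaches more than half of the edges of $G$ between $U_{L-2}$ and $U_{L-1}$, so some edge $u_{L-2}u_{L-1}$ is reached by both. We obtain square paths
\[
a\,b\,u_1\dots u_{L-2}\,u_{L-1}\qquad\text{and}\qquad d\,c\,u_t\dots u_{L-1}\,u_{L-2}
\]
with $u_i\in U_i$, which share exactly the two vertices of this edge. Any three consecutive vertices of $a\,b\,u_1\dots u_t\,c\,d$ are consecutive on one of the two paths, so this sequence is a square path.
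\end{proof}

\begin{thebibliography}{99}

\bibitem{Dirac} G.~A. Dirac. Some theorems on abstract graphs. \emph{Proc. London Math. Soc.} (3) 2 (1952), 69--81.

\bibitem{FSST} M.~Fischer, N.~\v{S}kori\'c, A.~Steger and M.~Truji\'c. Triangle resilience of the square of a Hamilton cycle in random graphs. arXiv:1809.07534.

\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.

\bibitem{KSS} J.~Koml\'os, G.~N. S\'ark\"ozy and E.~Szemer\'edi. On the square of a Hamiltonian cycle in dense graphs. \emph{Random Structures Algorithms} 9 (1996), 193--211.

\bibitem{LS} C.~Lee and B.~Sudakov. Dirac's theorem for random graphs. \emph{Random Structures Algorithms} 41 (2012), 293--305.

\bibitem{LSS} I.~Levitt, G.~N. S\'ark\"ozy and E.~Szemer\'edi. How to avoid using the regularity lemma: P\'osa's conjecture revisited. \emph{Discrete Math.} 310 (2010), 630--641.

\bibitem{NeS} R.~Nenadov and N.~\v{S}kori\'c. On Koml\'os' tiling theorem in random graphs. arXiv:1611.09466.

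\bibitem{NS} A.~Noever and A.~Steger. Local resilience for squares of almost spanning cycles in sparse random graphs. \emph{Electron. J. Combin.} 24(4) (2017), P4.8. arXiv:1606.02958.

\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi. An approximate Dirac-type theorem for $k$-uniform hypergraphs. \emph{Combinatorica} 28 (2008), 229--260.

\bibitem{SST} N.~\v{S}kori\'c, A.~Steger and M.~Truji\'c. Local resilience of an almost spanning $k$-cycle in random graphs. \emph{Random Structures Algorithms} 53 (2018), 728--751. arXiv:1709.03901.

\bibitem{SV} B.~Sudakov and V.~H. Vu. Local resilience of graphs. \emph{Random Structures Algorithms} 33 (2008), 409--433.

\end{thebibliography}

\end{document}
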